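\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\eE}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\limst}{lim^{\ast}}

\begin{document}

\title{Hyperbolic development inverts the signature of every path of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
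We give an explicit procedure that reconstructs any reduced path of bounded variation from the end points of the hyperbolic developments of its dilations. The error after $n$ levels of the signature is bounded by the failure of the development to be a geodesic, and this bound is optimal up to a universal factor. We also extend the formulae of Lyons and Xu for the final direction and the last linear piece to paths of bounded variation. They hold outside a small set of scales, which cannot be dispensed with.
\end{abstract}

\section{Introduction}

By a path we mean a continuous curve $\gamma$ in $\RR^d$, $d\ge2$, of finite length $L$. We translate it to start at the origin, parametrize it by arc length on $[0,L]$, and put $\gamma(s)=\gamma(L)$ for $s>L$. Concatenation is denoted by $\alpha*\beta$ and reversal by $\gamma^{-1}$.

\begin{defn}
The signature of $\gamma$ is the family of iterated integrals
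\[
C(i_1,\dots,i_k)=\int_{0<u_1<\dots<u_k<L}d\gamma^{(i_1)}_{u_1}\cdots d\gamma^{(i_k)}_{u_k}.
\]
Those with $k$ indices form its $k$-th level. The signature is trivial if all levels $k\ge1$ vanish. The path is reduced if no arc $\gamma|_{[s,t]}$ with $s<t$ has trivial signature.
\end{defn}

Hambly and Lyons \cite[Cor.~1.6]{HL10} proved that among the paths with a given signature there is exactly one of least length. This path is reduced, and the inversion problem asks for a way to compute it.

Lyons and Xu \cite{LX17} approached the problem through the development of $\lambda\gamma$ onto the hyperboloid $\HH^d$. Let $\rho_\lambda$ be the distance of its end point from the base point, and let $\eta_\lambda\in\mathbb S^{d-1}$ be its direction. Both are determined by the contractions $q_0=1$ and
\begin{equation}\label{eq:q}
q_{2k}=\sum_{i_1,\dots,i_k}C(i_1,i_1,\dots,i_k,i_k),\qquad
q_{2k+1}=\sum_{i_1,\dots,i_k,j}C(i_1,i_1,\dots,i_k,i_k,j)\,e_j .
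\end{equation}
Their main theorem says that $\eta_\lambda$ converges to the final direction $\theta$ if $\gamma\in\cC^2$, and that $\lambda^{-1}\log|\eta_\lambda-\theta|\to-l$ if $\gamma$ is a polygon whose last edge has length $l$. A polygon can then be recovered one edge at a time.

Several other methods have been found. Symmetrization \cite{LX18} and insertion \cite{CL19,FCLB23} come with error estimates, under assumptions such as $\cC^1$ regularity or piecewise linearity. Geng \cite{Gen17} reconstructs every reduced weakly geometric rough path. His construction uses the whole signature and, to our knowledge, has no error estimate in terms of the truncation level.

As for the hyperbolic development, the limit $\rho_\lambda/\lambda\to L$ was proved for $\cC^1$ paths in \cite{HL10}. Boedihardjo and Geng \cite{BG23} recovered the length of planar paths satisfying a local condition on their directions. Dou \cite{Dou26} uses the action on the boundary of $\HH^d$ to approximate the tangent of a $\cC^1$ curve and to recover the turning number. Medwed \cite{Med26} recently proved the length conjecture, that the normalized norms of the signature levels determine the length of any reduced path. His linear functionals depend on the path, so that result does not describe the particular contractions \eqref{eq:q}.

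We show that these contractions, at most $d$ numbers from each level, suffice to invert the signature of every path. The error is governed by
\begin{equation}\label{eq:D}
D(R)=\inf_{0<\lambda\le R/2}\frac{\lambda L-\rho_\lambda+1}{\lambda}.
\end{equation}
Here $\lambda L-\rho_\lambda\ge0$ is the amount by which the developed path is longer than its chord.

\begin{thm}\label{th:main}
Let $\gamma$ be a path of length $L$, and let $n\ge1$ and $R>0$ satisfy $6LR\le n$. From $R$ and $q_0,\dots,q_n$ alone, the linear system \eqref{eq:toeplitz} and the formulae \eqref{eq:output} produce a function $\hat\gamma$ and a number $\hat L$ with
\[
\sup_{s\ge0}|\hat\gamma(s)-\gamma(s)|\le6D(R),\qquad|\hat L-L|\le6D(R).
\]
If $\gamma$ is reduced, then $D(R)\to0$ as $R\to\infty$.
\end{thm}

Thus the choice $R=n/\log(n+1)$ recovers every reduced path uniformly, in its arc length parametrization, with no prior information. Given an upper bound for $L$, the error is $O(1/n)$ for both classes treated in \cite{LX17} (Corollary \ref{cor:rates}). In terms of $D$, no method can do better by more than a universal factor, even if it reads all coefficients of the first $n$ levels (Proposition \ref{pr:optimal}).

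Our second result concerns the limits of Lyons and Xu themselves. The logarithmic measure of $E\subset[1,\infty)$ is $|E|_{\log}=\int_Ed\lambda/\lambda$. We write $\limst$ for a limit as $\lambda\to\infty$ outside some set of finite logarithmic measure.

\begin{thm}\label{th:limits}
Let $\gamma$ be a reduced path of length $L>0$, and let $\theta$ be a unit vector.
\begin{enumerate}
\item[(a)] We have $\limst\rho_\lambda/\lambda=L$.
\item[(b)] Let $l\ge0$ be the length of the longest terminal arc of $\gamma$ that is a segment with direction $\theta$. If $l<L$, then $\limst\lambda^{-1}\log|\eta_\lambda-\theta|=-l$.
\item[(c)] If $\gamma$ has left derivative $\theta$ at $L$, then $\eta_\lambda\to\theta$ outside a set $E$ with $|E\cap[1,\Lambda]|_{\log}=o(\log\Lambda)$. In particular,
\[
\theta=\lim_{\Lambda\to\infty}\frac1{\log\Lambda}\int_1^\Lambda\eta_\lambda\,\frac{d\lambda}{\lambda}.
\]
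\end{enumerate}
All three limits can fail if no scales are excluded, and the set in (c) cannot in general be taken of finite logarithmic measure.
\end{thm}

The hypothesis of (c) holds for $\gamma|_{[0,t]}$ at almost every $t$.

The proofs allow the scale to be complex. The development then becomes an entire matrix function which is unitary on the imaginary axis, and estimates for subharmonic functions replace the regularity of $\gamma$. Some of the ideas have precedents. Recovering a differential system from the factors of an entire matrix function is classical in the theory of canonical systems, due to de Branges, Brodskii and others; see \cite{AD12}. Developments into $2\times2$ matrices are used in \cite{BG23}, and the use of real trees follows \cite{HL10,BGLY16}. Lemma \ref{le:potential} is a quantitative form, along one ray, of a theorem of Ahlfors--Heins and Hayman \cite{Hay56}.

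\begin{flushleft}\textbf{Notation and assumptions}\end{flushleft}
Matrices carry the operator norm, and inequalities between Hermitian matrices are meant as quadratic forms. We write $A^{-*}=(A^*)^{-1}$. A superscript, as in $\rho^\alpha_\lambda$, indicates the path when several are present. The letter $C$ without arguments denotes a universal constant.

\begin{flushleft}\textbf{Organization of the article}\end{flushleft}
Section \ref{sec:dev} sets up the development at complex scales. Theorem \ref{th:limits} is proved in Section \ref{sec:limits}. Section \ref{sec:inv} describes the inversion procedure, proves Theorem \ref{th:main}, and establishes its optimality. The error bound in Theorem \ref{th:main} depends on Section \ref{sec:dev} only.

\section{Development at complex scales}\label{sec:dev}

\subsection{The end point on the hyperboloid}

We follow the conventions of \cite{LX17}. For $z\in\CC$, let $\Gamma_{s,t}(z)$ solve
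\[
\partial_t\Gamma_{s,t}=zF(\dot\gamma(t))\Gamma_{s,t},\qquad\Gamma_{s,s}=I,\qquad
F(x)=\begin{pmatrix}0&x\\x^T&0\end{pmatrix}.
\]
Then $\Gamma_{s,u}=\Gamma_{t,u}\Gamma_{s,t}$. For $z=\lambda>0$, these matrices are isometries of
$\HH^d=\{(x,y):y=\sqrt{1+|x|^2}\}$. With $o=(0,1)$, they satisfy $\dist(o,\Gamma_{s,t}(\lambda)o)\le\lambda(t-s)$. The end point of the development is
\[
P_\lambda=\Gamma_{0,L}(\lambda)o=(\eta_\lambda\sinh\rho_\lambda,\ \cosh\rho_\lambda).
\]
Picard iteration gives $\Gamma_{0,L}(z)o=(g(z),f(z))$, where
\[
f(z)=\sum_{k\ge0}q_{2k}z^{2k},\qquad g(z)=\sum_{k\ge0}q_{2k+1}z^{2k+1},\qquad|q_k|\le\frac{L^k}{k!}.
\]
The direction $\eta_\lambda$ is undefined where $f(\lambda)=1$. Such scales are isolated unless $f\equiv1$.

We shall also use the end points of terminal arcs. Fix $\lambda$ and write
\[
\Gamma_{L-s,L}(\lambda)o=(\eta(s)\sinh\rho(s),\ \cosh\rho(s)).
\]
By multiplicativity, this is a $\lambda$-Lipschitz curve in $\HH^d$ starting at $o$. The metric is $d\rho^2+\sinh^2\!\rho\,|d\eta|^2$ in polar coordinates, so
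\begin{equation}\label{eq:terminal}
\lambda s-\rho(s)\ \text{is nondecreasing},\qquad|\eta'(s)|\le\frac{\lambda}{\sinh\rho(s)}\quad\text{a.e. on }\{\rho>0\}.
\end{equation}

\subsection{The end point as a matrix}

Fix Hermitian $m\times m$ matrices $\sigma_1,\dots,\sigma_d$ with $\sigma_j\sigma_k+\sigma_k\sigma_j=2\delta_{jk}I$. The usual Dirac matrices have $m=2^{\lfloor d/2\rfloor}$. The relations imply $\tr\sigma_j=0$ and $\tr\sigma_j\sigma_k=m\delta_{jk}$. Put $\sigma(x)=\sum_jx_j\sigma_j$, which for real $x$ has eigenvalues $\pm|x|$. We encode the end point as
\[
M(z)=f(z)I+\sigma(g(z)).
\]
Let $U_{s,t}(z)$ be the solution of
\[
\partial_tU_{s,t}=\tfrac z2\,\sigma(\dot\gamma(t))\,U_{s,t},\qquad U_{s,s}=I.
\]
It is entire in $z$, satisfies $U_{s,u}=U_{t,u}U_{s,t}$, and has the expansion
\begin{equation}\label{eq:Uexp}
U_{s,t}(z)=I+\tfrac z2\,\sigma(\gamma(t)-\gamma(s))+O(z^2).
\end{equation}

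\begin{lem}\label{le:M}
For all $z\in\CC$, we have $\|U_{s,t}(z)^{\pm1}\|\le e^{(t-s)|\re z|/2}$ and
\[
M(z)=U_{0,L}(z)\,U_{0,L}(-z)^{-1},\qquad M(z)+M(z)^{-1}=2f(z)I.
\]
In particular, $\|M(z)^{\pm1}\|$ and $|f(z)|$ are at most $e^{L|\re z|}$, and $U_{s,t}$ and $M$ are unitary on the imaginary axis. Moreover, $\|M(\lambda)\|=e^{\rho_\lambda}$ for $\lambda>0$.
\end{lem}

\begin{proof}
The norm bounds for $U$ follow from $\partial_t|Uv|^2=(\re z)\langle\sigma(\dot\gamma)Uv,Uv\rangle$. Next, $N_t=U_{0,t}(z)U_{0,t}(-z)^{-1}$ solves
\[
\dot N=\tfrac z2\big(\sigma(\dot\gamma)N+N\sigma(\dot\gamma)\big),\qquad N_0=I.
\]
Write $\Gamma_{0,t}(z)o=(g_t,f_t)$, so that $\dot g=zf\dot\gamma$ and $\dot f=z\dot\gamma^Tg$. By the anticommutation relations, $f_tI+\sigma(g_t)$ solves the same equation as $N$. This proves the formula for $M$, which shows that $M(z)^{-1}=M(-z)$. Since $f$ is even and $g$ is odd, $M+M^{-1}=2fI$. Finally, the Hermitian matrix $M(\lambda)$ has eigenvalues $\cosh\rho_\lambda\pm\sinh\rho_\lambda$.
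\end{proof}

\section{The length and the derivative at the end point}\label{sec:limits}

\subsection{Recovering the length}

We first show that $\rho_\lambda$ has a linear growth rate for every path, reduced or not.

\begin{lem}\label{le:potential}
There is a number $\tau$ with $|\gamma(L)|\le\tau\le L$ such that, with $b=\tau-|\gamma(L)|$,
\[
\tau-\frac{\rho_\lambda}\lambda=r_1(\lambda)+r_2(\lambda),\qquad 0\le r_1\le4b,\qquad r_2\ge0,\qquad\int_0^\infty r_2(\lambda)\frac{d\lambda}\lambda\le Cb,
\]
and $r_1(\lambda)\to0$ as $\lambda\to\infty$. Consequently $\limst\rho_\lambda/\lambda=\tau$.
\end{lem}

\begin{proof}
By Lemma \ref{le:M}, $u(z)=L\re z-\log\|M(z)\|$ is nonnegative and superharmonic in the right half-plane, and it vanishes continuously on the imaginary axis. Its greatest harmonic minorant is therefore $a\re z$ for some $a\ge0$. The Riesz decomposition gives a positive measure $\mu$ on the half-plane with
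\[
u(z)=a\re z+\int\log\Big|\frac{z+\bar w}{z-w}\Big|\,d\mu(w).
\]
Put $\tau=L-a$ and $d\nu=2|w|^{-2}\re w\,d\mu$. At $z=\lambda$, the decomposition reads
\[
\tau-\frac{\rho_\lambda}{\lambda}=\int K(\lambda,w)\,d\nu(w),\qquad
K(\lambda,w)=\frac{|w|^2}{4\lambda\re w}\log\Big(1+\frac{4\lambda\re w}{|\lambda-w|^2}\Big)\le\frac{|w|^2}{|\lambda-w|^2}.
\]
As $\lambda\to0$, we have $K\to1$ and $\rho_\lambda/\lambda\to|q_1|=|\gamma(L)|$. By Fatou's lemma, $\nu$ has mass at most $b$. In particular $b\ge0$.

Let $r_2$ be the integral over $\lambda/2\le|w|\le2\lambda$, and let $r_1$ be the rest. In $r_1$, the kernel is at most $4$ and tends to $0$ as $\lambda\to\infty$ for each $w$. This gives the claims on $r_1$. In $r_2$, we have $K\le4/3$ if $\re w\le|w|/2$, and otherwise
\[
K(\lambda,w)\le2\log\frac{\lambda+|w|}{\big|\lambda-|w|\big|}.
\]
Hence $\int_{|w|/2}^{2|w|}K\,d\lambda/\lambda\le C$, and Fubini's theorem gives the bound on $r_2$.

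Finally, choose $\Lambda_k\uparrow\infty$ so that $\{\lambda\ge\Lambda_k:r_2(\lambda)>1/k\}$ has logarithmic measure at most $2^{-k}$. Outside the union of these sets, $r_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limits}(a)]
Let $\tau(s,t)=\tau(t,s)$ be the number given by Lemma \ref{le:potential} for the arc $\gamma|_{[s,t]}$. With $x_t=\Gamma_{0,t}(\lambda)^{-1}o$, we have $\dist(x_s,x_t)=\dist(o,\Gamma_{s,t}(\lambda)o)$, so
\[
\tau(s,t)=\limst\lambda^{-1}\dist(x_s,x_t),\qquad|\gamma(t)-\gamma(s)|\le\tau(s,t)\le|t-s|.
\]
A finite union of sets of finite logarithmic measure is again such a set. We may therefore pass to the limit in any inequality involving finitely many points. In particular, $\tau$ satisfies the triangle inequality, and $h(t)=\tau(0,t)$ is $1$-Lipschitz.

Put $(s|t)=\frac12(h(s)+h(t)-\tau(s,t))$. Gromov products in $\HH^d$ satisfy the inequality below up to an additive universal constant \cite[Ch.~III.H]{BH99}. The constant disappears on dividing by $\lambda$, so
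\[
(s|t)\ge\min\{(s|u),(u|t)\}\qquad\text{for all }s,t,u.
\]
Apply this repeatedly along a partition $(t_i)$ of $[s,t]$ with mesh $\epsilon$. We get $(s|t)\ge\min_i(t_i|t_{i+1})\ge\min_{[s,t]}h-\epsilon/2$. Letting $\epsilon\to0$ yields
\begin{equation}\label{eq:height}
|\gamma(t)-\gamma(s)|\le\tau(s,t)\le h(s)+h(t)-2\min_{[s,t]}h.
\end{equation}

Suppose $h(t_1)>y>h(t_2)$ for some $t_1<t_2$. Since $h(0)=0<y$, the component $(s_1,s_2)$ of $\{h>y\}$ containing $t_1$ has $h(s_1)=h(s_2)=y$. On $[s_1,s_2]$, the function $h-y$ is nonnegative and Lipschitz, vanishes at both ends, and satisfies \eqref{eq:height}. An arc admitting such a height function is called tree-like, and it has trivial signature \cite[Def.~1.2, Thm.~4]{HL10}. This is impossible because $\gamma$ is reduced.

Thus $h$ is nondecreasing, and \eqref{eq:height} becomes $|\gamma(t)-\gamma(s)|\le h(t)-h(s)$. Summing over partitions gives $L\le h(L)=\tau(0,L)\le L$.
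\end{proof}

\begin{cor}\label{cor:junction}
If $\alpha$ and $\beta$ are reduced and have no common terminal arc (up to translation), then $\alpha*\beta^{-1}$ is reduced. In particular, a polygon in which no two consecutive edges have opposite directions is reduced.
\end{cor}

\begin{proof}
The quantity $\rho_\lambda/\lambda$ depends only on the signature and never exceeds the length. By (a), a reduced path is therefore the shortest path with its signature. So two reduced paths with the same signature coincide.

An arc of $\alpha*\beta^{-1}$ with trivial signature must contain the junction in its interior. By Chen's identity, some terminal arcs of $\alpha$ and $\beta$ then have the same signature. They are reduced, so they coincide, contrary to the hypothesis.
\end{proof}

\subsection{The last piece and the final direction}

Part (b) is a special case of the following statement, in which the last piece may have any shape. It is analogous to the local Borg--Marchenko theorem of Simon \cite{Sim99}.

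\begin{thm}\label{th:two}
Let $\alpha,\beta$ be reduced paths of lengths $L_\alpha,L_\beta$. Suppose that their longest common terminal arc has length $l<\min\{L_\alpha,L_\beta\}$. Then
\[
\limst\frac1\lambda\log|\eta^\alpha_\lambda-\eta_\lambda^\beta|=-l.
\]
\end{thm}

\begin{proof}
Let $\alpha',\beta'$ be the paths left after deleting the common arc. The development of that arc is an isometry, so
\[
\dist(P^\alpha_\lambda,P^\beta_\lambda)=\dist(P^{\alpha'}_\lambda,P^{\beta'}_\lambda)=\rho_\lambda^{\alpha'*(\beta')^{-1}}.
\]
By Corollary \ref{cor:junction} and (a), this equals $(L_\alpha+L_\beta-2l+o(1))\lambda$ outside a set of finite logarithmic measure. Now use the law of cosines,
\[
\cosh\dist(P^\alpha_\lambda,P^\beta_\lambda)=\cosh(\rho^\alpha_\lambda-\rho^\beta_\lambda)+\tfrac12|\eta^\alpha_\lambda-\eta^\beta_\lambda|^2\sinh\rho^\alpha_\lambda\sinh\rho^\beta_\lambda,
\]
and apply (a) to $\alpha$ and $\beta$. The first term on the right is negligible because $|L_\alpha-L_\beta|<L_\alpha+L_\beta-2l$. Comparing exponents gives the result.
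\end{proof}

To obtain (b), take $\alpha=\gamma$ and let $\beta$ be the segment of length $L$ with direction $\theta$. Then $\eta_\lambda^\beta\equiv\theta$.

\begin{proof}[Proof of Theorem \ref{th:limits}(c)]
We use the notation of \eqref{eq:terminal}. For $j\ge0$, put
\[
s_j=2^{-j}L,\qquad b_j=1-\frac{|\gamma(L)-\gamma(L-s_j)|}{s_j},
\]
so that $b_j\to0$. Let $E_j$ be the set of $\lambda\ge\max\{1,1/s_j\}$ for which $\lambda s_j-\rho(s_j)>\lambda s_j/4$, and let $E=\bigcup_jE_j$.

By (a), each $E_j$ has finite logarithmic measure, and Lemma \ref{le:potential} applies to the terminal arc of length $s_j$ with $\tau=s_j$ and $b=s_jb_j$. Once $4b_j\le1/8$, we have $r_2>s_j/8$ on $E_j$, and hence $|E_j|_{\log}\le Cb_j$. Only indices with $2^j\le L\Lambda$ contribute to $E\cap[1,\Lambda]$. Therefore $|E\cap[1,\Lambda]|_{\log}=o(\log\Lambda)$.

Let $\lambda\notin E$ be large and $1/\lambda\le s\le L$. Choose $j$ with $s_j/2<s\le s_j$. By \eqref{eq:terminal}, we have $\lambda s-\rho(s)\le\lambda s_j/4\le\lambda s/2$. The second part of \eqref{eq:terminal} now gives
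\[
|\eta_\lambda-\eta(T/\lambda)|\le\int_T^\infty\frac{dx}{\sinh(x/2)}\qquad(1\le T\le\lambda L).
\]
On the other hand,
\[
\int_{L-s}^L|\dot\gamma-\theta|^2\,dt=2s-2\langle\gamma(L)-\gamma(L-s),\theta\rangle=o(s).
\]
So for fixed $T$, we have $\lambda\int_{L-T/\lambda}^L|\dot\gamma-\theta|\,dt\to0$. By Gronwall's inequality, $\Gamma_{L-T/\lambda,L}(\lambda)\to\exp(TF(\theta))$, and hence $\eta(T/\lambda)\to\theta$. Letting $\lambda\to\infty$ outside $E$, and then $T\to\infty$, proves the claim. The formula for the mean follows because $|\eta_\lambda|=1$.
\end{proof}

\subsection{Exceptional scales}

The next two planar examples prove the last sentence of Theorem \ref{th:limits}.

\begin{eg}
Identify $\RR^2$ with $\CC$, and let $\beta$ be the logarithmic spiral of length $1$ with $\dot\beta(1-s)=e^{i\log s}$. Since $\beta(1)-\beta(1-s)=s^{1+i}/(1+i)$, it is injective and hence reduced.

Extend the spiral backwards by the same formula. Let $Q(r)\in\HH^2$ be the end point of the development, at scale $1$, of its terminal arc of length $r$. By self-similarity, $P^\beta_\lambda$ is $Q(\lambda)$ rotated by the angle $-\log\lambda$. Thus $\lambda-\rho^\beta_\lambda$ is nondecreasing by \eqref{eq:terminal}. For large $\lambda$, the interval $[\lambda,2\lambda]$ is not contained in the exceptional set of (a), so $\rho^\beta_\lambda/\lambda\to1$ along all scales.

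By \eqref{eq:terminal} again, the direction of $Q(r)$ converges to some $\xi\in\mathbb S^1$. Therefore $\eta^\beta_\lambda=e^{-i\log\lambda}(\xi+o(1))$. By continuity, $\eta^\beta_{\lambda_k}=-e_1$ along a sequence $\lambda_k\to\infty$.

Let $\gamma$ be $\beta$ followed by the segment $\frac12e_1$. It is reduced by Corollary \ref{cor:junction}, with $L=3/2$, $\theta=e_1$ and $l=1/2$. At scale $\lambda_k$, the segment moves $P^\beta_{\lambda_k}$ straight back towards $o$ by the distance $\lambda_k/2$. Hence, for large $k$,
\[
\eta^\gamma_{\lambda_k}=-\theta,\qquad\rho^\gamma_{\lambda_k}/\lambda_k\to1/2.
\]
None of (a), (b), (c) holds along this sequence.
\end{eg}

\begin{eg}
The isometry $\exp(tF(e))$, for a unit vector $e$, acts on the boundary circle of $\HH^2$. It fixes $\pm e$ and moves every other point monotonically towards $e$ as $t$ increases.

Choose a polygon $\omega$ with three edges as follows. The first edge is $e_2$, which sends the boundary point $e_1$ to some $(\cos\psi,\sin\psi)$ with $0<\psi<\pi/2$. The second has direction $-e_1$, and its length is chosen to send this point to $(-\cos\psi,\sin\psi)$. The third is $-e_2$, which by symmetry sends that point to $-e_1$.

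The development of $\omega_k=\omega*(ke_1)$ at scale $1$ then sends $e_1$ to $-e_1$. By continuity, there is $p_k>1$ such that at all scales in $[1,p_k]$ it sends $e_1$ to within $1/2$ of $-e_1$. Choose $k_j\to\infty$ so slowly that $\sum_j\log p_{k_j}=\infty$. Let $\gamma_0$ be the segment $e_1$, and put $\gamma_j=\gamma_{j-1}*(\epsilon_j\omega_{k_j})$.

By \cite[Thm.~4.1]{LX17}, the end point $P_\lambda^{\gamma_{j-1}}$ tends to the boundary point $e_1$. So if $\epsilon_j$ is small enough, then
\[
|\eta^{\gamma_j}_\lambda+e_1|<1\qquad\text{for all }\lambda\in I_j=[1/\epsilon_j,\ p_{k_j}/\epsilon_j].
\]
This inequality survives appending a sufficiently short path. If the $\epsilon_j$ decrease fast enough, the limit path $\gamma$ has finite length and satisfies it on all the $I_j$. These intervals are then disjoint, with infinite total logarithmic measure.

A terminal arc of $\gamma$ that meets $\epsilon_j\omega$ has length at least $k_j\epsilon_j$, while the copies of $\omega$ from the $j$-th onwards have total length $O(\epsilon_j)$. Hence $\gamma$ has left derivative $e_1$ at its end.

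Finally, $\gamma$ is reduced. Each $\gamma|_{[s,t]}$ with $t<L$ is a reduced polygon. For $t$ near $L$, the arc $\gamma|_{[s,L]}$ has $\rho_\lambda\ge(t-s)\lambda-(L-t)\lambda-O(1)$, which is positive for large $\lambda$. So its signature is not trivial either.
\end{eg}

\section{Inversion for paths of bounded variation}\label{sec:inv}

\subsection{The procedure}

Fix $n$ and $R$, and let
\[
M_n(z)=\sum_{2k\le n}q_{2k}z^{2k}I+\sum_{2k+1\le n}\sigma(q_{2k+1})z^{2k+1}.
\]
For each $s\ge0$, define a weight on the circle $|\zeta|=R$ by
\begin{equation}\label{eq:W}
W(\zeta)=\tfrac12\big(M_n(\zeta)M_n(\zeta)^*+e^{2s\re\zeta}I\big),\qquad W(-\bar\zeta)=W(\zeta)^{-1}\qquad(\re\zeta>0).
\end{equation}
Let $W_k=\frac1{2\pi}\int_0^{2\pi}W(Re^{i\varphi})e^{-ik\varphi}d\varphi$. The weight is bounded and uniformly positive definite. Hence the block Toeplitz system
\begin{equation}\label{eq:toeplitz}
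\sum_{j\ge0}a_jW_{k-j}=\delta_{k0}I,\qquad k\ge0,
\end{equation}
has a unique square summable solution $(a_j)$. This solution is the limit of the solutions of the finite sections $0\le j,k\le N$. The output of the procedure is
\begin{equation}\label{eq:output}
Y(s)=-\frac{2a_1}R,\qquad\hat\gamma^{(k)}(s)=\frac1m\tr\Big(\sigma_k\big(Y(0)-Y(s)\big)\Big),\qquad\hat L=\frac1m\tr Y(0).
\end{equation}

The next lemma identifies $Y(s)$. It uses the factorization theorem of Wiener and Masani \cite{WM57}: a bounded, uniformly positive definite matrix weight on a circle equals $GG^*$ almost everywhere, with $G$ and $G^{-1}$ bounded and holomorphic in the disc. The factor $G$ is unique up to right multiplication by a constant unitary matrix.

\begin{lem}\label{le:factor}
The factor $G$ of the weight \eqref{eq:W} is unitary on the imaginary diameter. If it is normalized by $G(0)=I$, then $Y(s)=2G'(0)$.
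\end{lem}

\begin{proof}
By the symmetry in \eqref{eq:W}, $G(-\bar z)^{-*}$ is another factor of $W$. So it equals $G(z)S$ for a constant unitary $S$. For imaginary $z$ this says $G^*G=S^{-1}$. A positive unitary matrix is the identity, so $G$ is unitary there, and we may arrange $G(0)=I$.

On the circle, $G^{-1}W=G^*$. The right side has mean $I$ and no positive Fourier modes. Hence the coefficients of $G(z)^{-1}=\sum_ja_j(z/R)^j$ solve \eqref{eq:toeplitz}, and $a_1=-RG'(0)$.
\end{proof}

\begin{eg}
This example is only meant to motivate the procedure. Let $\gamma$ be a segment with direction $\theta$, let $0<s<L$, and ignore the truncation. Then $M(z)=e^{Lz\sigma(\theta)}$. On the right semicircle, $W$ is comparable to $|e^{L\zeta}|^2$ on the positive eigenspace of $\sigma(\theta)$, and to $|e^{s\zeta}|^2$ on the negative one. So $G$ behaves like $e^{Lz}$ and $e^{sz}$ on these spaces, and
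\[
Y(s)\approx(L+s)I+(L-s)\sigma(\theta).
\]
The scalar term in \eqref{eq:W} has erased the first $s$ units of the path. We now show that the same happens for every path.
\end{eg}

\subsection{The error estimate}

For an integrable function $w$ on the right semicircle, put
\[
\aA[w]=\frac2{\pi R}\int_{-\pi/2}^{\pi/2}w(Re^{i\varphi})\cos\varphi\,d\varphi.
\]
On that semicircle, the harmonic measure of the right half-disc seen from $\lambda\in(0,R)$ has density
\begin{equation}\label{eq:poisson}
\Pi_\lambda(\varphi)=\lambda\,\frac{2\cos\varphi}{\pi R}\cdot\frac{R^2(R^2-\lambda^2)}{|R^2e^{2i\varphi}-\lambda^2|^2}.
\end{equation}
This is the difference of the Poisson kernels of the disc at $\lambda$ and $-\lambda$. The last factor tends uniformly to $1$ as $\lambda\to0$, and it is at least $12/25$ for $\lambda\le R/2$.

\begin{lem}\label{le:compare}
Let $Q$ and $Q^{-1}$ be bounded and holomorphic in $|z|<R$. Suppose that $Q$ is unitary on the imaginary diameter and $Q(0)=I$. If $w_\pm$ are integrable and $e^{2w_-}I\le QQ^*\le e^{2w_+}I$ almost everywhere on the right semicircle, then $Q'(0)$ is Hermitian and
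\[
\aA[w_-]\,I\le Q'(0)\le\aA[w_+]\,I.
\]
\end{lem}

\begin{proof}
Differentiating $Q(iy)Q(iy)^*=I$ at $0$ shows that $Q'(0)$ is Hermitian. For a unit vector $v$, the function $\log|Q(z)^*v|$ is bounded and subharmonic. It vanishes on the diameter and is at most $w_+$ on the semicircle. Thus $\log|Q(\lambda)^*v|\le\int w_+\Pi_\lambda\,d\varphi$. Dividing by $\lambda$ and letting $\lambda\to0$ gives $\langle Q'(0)v,v\rangle\le\aA[w_+]$. The lower bound follows in the same way from $\log|Q(z)^{-1}v|$, which is at most $-w_-$ on the semicircle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\gamma$ is reduced, then $D(R)\to0$ by Theorem \ref{th:limits}(a). The error bounds are proved in four steps. Write $D=D(R)$ and note that $D\ge2/R$. Throughout, $\re z\ge0$, and
\[
H(z)=\tfrac12\big(M(z)M(z)^*+e^{2s\re z}I\big),\qquad V(z)=L\re z-\log|f(z)|.
\]

\begin{flushleft}\textit{Step 1.}\end{flushleft}
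We first deal with the truncation. Since $LR\le n/6$, on $|z|=R$ we have
\[
\|M-M_n\|\le\sum_{k>n}\frac{(LR)^k}{k!}\le\sum_{k>n}\Big(\frac{en}{6k}\Big)^k\le\frac12.
\]
Now $\langle Hv,v\rangle^{1/2}$ is $2^{-1/2}$ times the norm of the vector $(M^*v,\,e^{s\re z}v)$, so it is at least $2^{-1/2}|v|$. Replacing $M$ by $M_n$ changes it by at most $2^{-3/2}|v|$. Hence, on the right semicircle,
\begin{equation}\label{eq:trunc}
\tfrac14H\le W\le\tfrac94H.
\end{equation}

\begin{flushleft}\textit{Step 2.}\end{flushleft}
Let $0\le s\le L$. We claim that $Z(z)=e^{(L+s)z/2}U_{s,L}(z)$ is an approximate factor of $H$, in the sense that
\begin{equation}\label{eq:key}
e^{-2V}I\le Z^{-1}HZ^{-*}\le I.
\end{equation}
Define
\begin{align*}
A&=e^{-(L-s)z/2}\,U_{s,L}(z),&\tilde A&=e^{-(L-s)z}A^{-1},\\
B&=e^{-(L+s)z/2}\,U_{0,s}(z)U_{0,L}(-z)^{-1},&\tilde B&=e^{-(L+s)z}B^{-1}.
\end{align*}
By Lemma \ref{le:M}, all four matrices have norm at most $1$, and $AB=e^{-Lz}M$. Since $Z=e^{Lz}A$, we have $M=ZB$ and $e^{sz}I=Z\tilde A$. Therefore
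\[
Z^{-1}HZ^{-*}=\tfrac12(BB^*+\tilde A\tilde A^*)\le I.
\]
For the lower bound, we use the fact that $M+M^{-1}$ is scalar:
\[
BA+\tilde A\tilde B=e^{-Lz}A^{-1}(M+M^{-1})A=2e^{-Lz}f(z)\,I.
\]
Taking adjoints, we find for every vector $v$ that
\[
2e^{-V}|v|=|A^*B^*v+\tilde B^*\tilde A^*v|\le|B^*v|+|\tilde A^*v|\le2\big\langle\tfrac12(BB^*+\tilde A\tilde A^*)v,v\big\rangle^{1/2}.
\]
This proves \eqref{eq:key}.

\begin{flushleft}\textit{Step 3.}\end{flushleft}
We now bound the average of $V$. By Lemma \ref{le:M}, $V$ is nonnegative and superharmonic. It is integrable on the semicircle because $f$ is entire and $f(0)=1$. For $0<\lambda\le R/2$, formula \eqref{eq:poisson} gives
\[
\tfrac{12}{25}\lambda\,\aA[V]\le\int V\,\Pi_\lambda\,d\varphi\le V(\lambda)=\lambda L-\log\cosh\rho_\lambda\le\lambda L-\rho_\lambda+1.
\]
Hence
\begin{equation}\label{eq:averages}
\aA[V]\le\tfrac{25}{12}D,\qquad\aA[1]=\frac4{\pi R}\le\frac2\pi D.
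\end{equation}

\begin{flushleft}\textit{Step 4.}\end{flushleft}
Let $G$ be as in Lemma \ref{le:factor}, and put $Q=Z^{-1}G$. The function $Z$ is entire and invertible, is unitary on the imaginary axis, and has $Z(0)=I$. By \eqref{eq:trunc} and \eqref{eq:key}, Lemma \ref{le:compare} applies with $w_-=-V-\log2$ and $w_+=\log\frac32$. With \eqref{eq:averages}, it yields
\begin{equation}\label{eq:Q}
-2.6\,D\,I\le Q'(0)\le0.3\,D\,I.
\end{equation}
If $s>L$, we take $Z=e^{sz}I$ instead. Then $\frac12I\le Z^{-1}HZ^{-*}\le I$, and \eqref{eq:Q} follows with $w_-=-\frac32\log2$.

In both cases $G'(0)=Z'(0)+Q'(0)$. By \eqref{eq:Uexp}, we obtain for every $s\ge0$
\[
Y(s)=\big(s+\max\{s,L\}\big)I+\sigma\big(\gamma(L)-\gamma(s)\big)+\eE(s),\qquad-5.2\,D\,I\le\eE(s)\le0.6\,D\,I.
\]
Taking the trace at $s=0$ gives $|\hat L-L|\le5.2D$. For any unit vector $e\in\RR^d$, the trace relations for the $\sigma_k$ give
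\[
\langle\hat\gamma(s)-\gamma(s),e\rangle=\frac1m\tr\Big(\sigma(e)\big(\eE(0)-\eE(s)\big)\Big)\le\|\eE(0)-\eE(s)\|\le5.8\,D.
\]
This completes the proof.
\end{proof}

\begin{cor}\label{cor:rates}
Let $\ell\ge L$ and take $R=n/(6\ell)$. The error in Theorem \ref{th:main} is $O(1/n)$ if $\gamma$ is a reduced polygon. It is $O(n^{-\min\{1,2\kappa\}})$ if $\dot\gamma$ is H\"older continuous with exponent $\kappa\in(0,1]$. The implied constants depend on $\gamma$ and $\ell$.
\end{cor}

\begin{proof}
For polygons, $\lambda L-\rho_\lambda=O(1)$ by \cite[Thm.~4.1]{LX17}. If $\dot\gamma$ has modulus of continuity $\delta_\gamma$, then \cite[Prop.~3.8]{HL10} gives $L-\rho_\lambda/\lambda\le CL\,\delta_\gamma(C/\lambda)^2$ for large $\lambda$. In both cases, take $\lambda=R/2$ in \eqref{eq:D}.
\end{proof}

\subsection{Optimality}

Every path has $D(n/6)\ge12/n$. The next result therefore covers all values of $D(n/6)$ up to $1$, apart from a factor $2$ at the lower end.

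\begin{prop}\label{pr:optimal}
Let $24/n\le\delta\le1$, and let $\mathcal K$ be the class of reduced paths with $L\le1$ and $D(n/6)\le\delta$. The procedure \eqref{eq:output} with $R=n/6$ has uniform error at most $6\delta$ on $\mathcal K$. Any procedure that depends only on the first $n$ levels of the signature has uniform error at least $\delta/24$ for some path in $\mathcal K$.
\end{prop}

\begin{proof}
The upper bound is Theorem \ref{th:main}. For the lower bound, put $\epsilon=\delta/12$. By \cite[Prop.~2.4]{LX17}, there are two lattice paths with steps $e_1,e_2$ that have the same first $n$ levels and different last steps. Concatenate one with the reversal of the other, and rescale. This gives a reduced polygon $\omega$ of length $\epsilon$, with edges parallel to the axes, whose levels $1,\dots,n$ vanish.

Let $\alpha$ be the segment $\frac12e_1$, let $\chi$ be the segment $\epsilon(e_1+e_2)/\sqrt2$, and set
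\[
\beta=\alpha*\chi*\omega*\chi^{-1}.
\]
By Corollary \ref{cor:junction}, $\beta$ is reduced. By Chen's identity, it has the same first $n$ levels as $\alpha$. Its length is $\frac12+3\epsilon\le1$, and the triangle inequality gives $\rho^\beta_\lambda\ge(\frac12-3\epsilon)\lambda$. So both paths have $D(n/6)\le6\epsilon+12/n\le\delta$ and belong to $\mathcal K$.

At $s=\frac12+\epsilon$, the two paths are at distance $\epsilon$. Any procedure returns the same answer for both, so it errs by at least $\epsilon/2$ on one of them.
\end{proof}

\begin{rmk}
Taking $\delta=1$ shows that no rate of convergence holds uniformly over reduced paths of length at most $1$. Some quantity depending on the path, such as $D$, must therefore appear in Theorem \ref{th:main}. We do not claim that $1/n$ is the best rate within smaller classes, such as smooth paths. Also, our estimates count levels of the signature and not arithmetic operations: we have not bounded the size of the finite section of \eqref{eq:toeplitz} needed for a given accuracy.
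\end{rmk}

\end{document}
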